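# Nonlinear preferential attachment with cycles: local limit, percolation and distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local limit, the percolation threshold, the near-critical size of the giant component and the typical distance in preferential attachment graphs with cycles and a nonlinear weight function. The results cover every sublinear weight and every nondecreasing concave weight. The threshold is $1/\nu$ and the typical distance is $(1/\log\nu+o(1))\log n$, where $\nu$ is the Perron root of an explicit $2\times2$ matrix.

## 1. Introduction

### The model

Fix an integer $m\ge1$, a number $p\in(0,1]$, a weight function $w:\mathbb N\to(0,\infty)$, and a finite nonempty multigraph $G_0$ without isolated vertices. Step $j$ turns $G_{j-1}$ into $G_j$. It is of one of two *kinds*, chosen independently of the past.

* With probability $p$ it is a *vertex step*. It has $m$ slots, and a new vertex is joined to the target of each slot.
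* With probability $1-p$ it is an *edge step*. It has two slots, and their targets are joined to each other.

Targets are chosen independently. Vertex $v$ is chosen with probability $w(d_v)/S_{j-1}$, where $d_v$ is its degree in $G_{j-1}$ and $S_{j-1}=\sum_v w(d_v)$. Loops count twice. A slot with target $v$ is a *hit* of $v$.

For $p=1$ this is the nonlinear Barabási–Albert graph. For $m=1$ it is the graph model studied by Choi, Sethuraman and Venkataramani [CSV].

### Previous results

* **Nonlinear weights.** [CSV] proves convergence of the degree distribution for $m=1$ and $w(k)=o(k)$. In the tree case $m=p=1$, Rudas, Tóth and Valkó [RTV] found the local limit by a branching process embedding.
* **Affine weights $w(k)=k+\delta$, with $p=1$.** The local limit is due to Berger, Borgs, Chayes and Saberi [BBCS]; see also [GHHR]. Hazra, van der Hofstad and Ray [HHR] found the percolation threshold, and van der Hofstad and Zhu [HZ] found the typical distance. The last two papers treat variants in which degrees are updated between slots. This theory rests on a Pólya urn representation specific to affine weights.
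* **Constant weights.** Bollobás and Riordan [BR] found the threshold and showed that the transition has infinite order. Riordan [R] obtained sharp near-critical asymptotics for uniform growth.
* **Other nonlinear models.** Dereich and Mörters [DM] treat a model in which each old vertex independently receives an edge, with no random normalisation $S_n$. They characterise the giant by a killed branching random walk. Their criterion is explicit for affine rules and is an operator condition otherwise. Its near-critical behaviour is studied in [EMO]. Local limits of collapsed branching processes are found in [BDO].

To our knowledge, none of the local limit, the threshold or the distance constant was known for the model above with cycles and nonlinear $w$, even for $p=1$, $m=2$, $w(k)=\sqrt k$.

### New results

Put
$$q=pm+2(1-p),\qquad a=p/q,\qquad \alpha=am,\qquad \beta=1-\alpha .$$
Let $X$ be the pure birth process started at $m$ that jumps from $k$ to $k+1$ at rate $w(k)$. Let $\tau_1<\tau_2<\cdots$ be its jump times, with $\tau_0=0$. Write $w_i=w(m+i-1)$ and
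$$\rho(s)=E\sum_{k\ge1}e^{-s\tau_k}=\sum_{k\ge1}\prod_{i\le k}\frac{w_i}{w_i+s},\qquad \gamma=\limsup_{k\to\infty} \frac{w(k)}k .$$
We assume throughout:

**(H)** There is $\lambda>0$ with $a\rho(\lambda)=1$ and $\gamma\le\lambda$.

Define
$$A(z)=\rho(\lambda/2+z),\qquad B(z)=E\sum_{k\ne l}e^{-\lambda(\tau_k+\tau_l)/2-z(\tau_l-\tau_k)},$$
$$M(z)=\begin{pmatrix}\alpha A(-z)+a\beta B(z)& a\alpha B(z)\\ m-1+\beta A(z)&\alpha A(z)\end{pmatrix}. \tag{1}$$
Thus $A:=A(0)=\rho(\lambda/2)$ and
$$B:=B(0)=2\sum_{1\le k<l}\ \prod_{i\le k}\frac{w_i}{w_i+\lambda}\prod_{k<i\le l}\frac{w_i}{w_i+\lambda/2}.$$
Let $\nu$ be the Perron root of $M(0)$, with $\nu=\infty$ if $A+B=\infty$. Note that $\nu\ge\alpha A>m\ge1$. For $p=1$,
$$\nu=A+\sqrt{(1-1/m)B}.$$

**Theorem 1 (local limit).** $G_n$ converges locally in probability to the random tree $\mathcal T$ constructed in Section 3.

In the remaining theorems we assume $(m,p)\ne(1,1)$. Declare each edge open independently with probability $b$. Let $\theta(b)$ be the probability that the root of $\mathcal T$ lies in an infinite open cluster.

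**Theorem 2 (threshold).** The proportions of vertices in the largest and second largest open components of $G_n$ converge in probability to $\theta(b)$ and $0$. Moreover, $\theta(b)>0$ if and only if $b>1/\nu$.

**Theorem 3 (infinite-order transition).** Suppose $\gamma<\lambda/2$. Then $\nu<\infty$, and the eigenvalue of $M(z)$ near $\nu$ is $\nu(z)=\nu\,(1+\sigma^2z^2/2+O(z^4))$ with $\sigma>0$. As $\varepsilon\downarrow0$,
$$\theta\Big(\frac{1+\varepsilon}{\nu}\Big)=\exp\Big(-\frac{\pi\lambda\sigma+o(1)}{\sqrt{8\varepsilon}}\Big).$$

**Theorem 4 (distances).** Suppose $\gamma<\lambda/2$ or $\nu=\infty$. For independent uniform vertices $U_1,U_2$ of $G_n$,
$$\frac{\operatorname{dist}(U_1,U_2)}{\log n}\longrightarrow\frac1{\log\nu}\quad\text{in probability.}$$

**Scope.** The product formula for $Ee^{-s\tau_k}$ gives, for $\gamma'>\gamma$, $s>0$ and $r\ge1$,
$$\|e^{-s\tau_k}\|_{L^r}\le Ck^{-s/\gamma'}. \tag{2}$$
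So $\rho$ is finite on $(\gamma,\infty)$. Since $\rho(0+)=\infty$, **all four theorems hold for every $w(k)=o(k)$**, with no monotonicity or regularity assumption.

If $w$ is nondecreasing and concave, then $w(k)\ge w(m)+\gamma(k-m)$ for $k\ge m$, so $\rho(s)\ge w(m)/(s-\gamma)$ for $s>\gamma$. Hence (H) holds, and either $\gamma<\lambda/2$ or $\nu=\infty$. Theorems 1, 2 and 4 therefore hold for all such $w$, and Theorem 3 holds whenever the threshold is positive.

For $p=1$ and $w\equiv1$ we get $\nu=2m+2\sqrt{m(m-1)}$, the constant of [BR]. For $p=1$ and $w(k)=k+\delta$ with $\delta>0$ we get
$$\nu=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big),$$
the constant of [HHR, HZ]. Theorem 3 appears to be new even in this affine case.

**Method.** Two observations replace the Pólya urn. First, the *edges* of $\mathcal T$, placed at their creation times, form a killed branching random walk with only two types, whatever $w$ is. Second, an exact permutation symmetry exhibits a configuration model inside $G_n$. We also use fluid limits as in [CSV], killed branching random walks as in [DM, EMO], the classical cosine test functions for branching processes in a strip (compare [R]), sprinkling [AKS], and path counting as in [HZ].

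We write "whp" for "with probability tending to one". The variable $\mathcal E$ is exponential with rate $\lambda$ and independent of everything else. When studying $G_n$, we give step $j$ the *time*
$$t_j=\lambda^{-1}\log(j/n)\le0 .$$
If the kind of a step $e$ is specified, $p_e\in\{p,1-p\}$ denotes the probability of that kind.

## 2. Degree counts

Let $Z_k(n)$ be the number of vertices of degree $k$ in $G_n$. We use a special case of Deny's theorem [D]: *if $\zeta>0$ has a density, then every continuous $y:\mathbb R\to[0,\infty)$ satisfying $y(t)=Ey(t-\zeta)$ for all $t$ is constant.*

**Proposition 5.** Almost surely, $Z_k(n)/n\to pP(X_{\mathcal E}=k)$ for all $k$, $S_n/n\to q\lambda$, and
$$\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k>L}kZ_k(n)=0. \tag{3}$$

*Proof.* Almost surely, $G_n$ has $(p+o(1))n$ vertices and total degree $(q+pm+o(1))n$. Half of the vertices therefore have bounded degree. As $w(k)\le Ck$, we have $cn\le S_n\le Cn$ eventually.

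The probability that step $n+1$ hits some vertex of degree at most $k$ twice is $O(1/n)$. So the conditional mean of $Z_k(n+1)-Z_k(n)$ is
$$p1_{k=m}+\frac q{S_n}\big(w(k-1)Z_{k-1}(n)-w(k)Z_k(n)\big)+O(1/n),$$
where the term with $k-1$ is absent for $k=1$. The increments are bounded, so the martingale parts are almost surely $o(n)$. Fix an outcome with all these properties.

Consider the clocks
$$x\mapsto\sum_{j<xn}q/S_j-\sum_{j<n}q/S_j,\qquad x>0.$$
By Arzelà–Ascoli, every subsequence has a further subsequence along which these clocks and all the functions $Z_k(\lfloor xn\rfloor)/n$ converge locally uniformly. The limiting clock is bi-Lipschitz in $\log x$. Let $x(t)$, $t\in\mathbb R$, be its inverse, so that $x(0)=1$. The limits $z_k(t)=\lim Z_k(\lfloor nx(t)\rfloor)/n$ satisfy
$$dz_k=p1_{k=m}\,dx+\big(w(k-1)z_{k-1}-w(k)z_k\big)dt,\qquad z_k(-\infty)=0 .$$
Solving successively in $k$ gives
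$$z_k(t)=p\int_{-\infty}^tP(X_{t-s}=k)\,dx(s). \tag{4}$$

The degree lost in the limit is $D(t)=(q+pm)x(t)-\sum_kkz_k(t)\ge0$. By (4) and the identity $EX_u-m=\int_0^uEw(X_s)\,ds$,
$$D(t)=qx(t)-pE\sum_{k\ge1}x(t-\tau_k)=qx(t)-\int_{-\infty}^t\sum_kw(k)z_k(s)\,ds. \tag{5}$$
Since $S_j\le\sum_{k\le L}w(k)Z_k(j)+\big(\sup_{k>L}w(k)/k\big)\sum_{k>L}kZ_k(j)$, the definition of the clock gives
$$q\,dx\le\Big(\sum_kw(k)z_k+\gamma D\Big)dt .$$
Hence $dD\le\lambda D\,dt$, so $e^{-\lambda t}D(t)$ is nonincreasing.

Let $\zeta$ have law $ae^{-\lambda s}\sum_{k\ge1}P(\tau_k\in ds)$, a probability measure by (H). For $y(t)=e^{-\lambda t}x(t)$, equation (5) reads
$$y(t)=Ey(t-\zeta)+e^{-\lambda t}D(t)/q .$$
Iterating $N$ times gives $y(t)\ge Ne^{-\lambda t}D(t)/q$. Thus $D\equiv0$, and Deny's theorem gives $x(t)=e^{\lambda t}$.

Now (4) identifies every subsequential limit of $Z_k(n)/n$, and $D(0)=0$ gives (3). Finally,
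$$S_n/n\to pEw(X_{\mathcal E})=p\lambda\rho(\lambda)=q\lambda. \qquad\square$$

We use (3) in the following form. For each $\varepsilon>0$ there is $\delta>0$ such that, almost surely for large $n$, any $\delta n$ vertices of $G_n$ have total degree at most $\varepsilon n$.

## 3. The local limit

Let $I_n$ be the bipartite multigraph whose nodes are the vertices of $G_n$ and the steps $1,\dots,n$. A step has a numbered *port* for each slot, joined to the target of that slot. A vertex step also has port $0$, joined to the vertex it creates. Steps are marked with their kinds and times.

A *life* consists of a birth time $s$ and hit times $s+\tau_1<s+\tau_2<\cdots$. We use two laws on lives.

* Under $\mathsf B_t$, the birth time is $t$ and $(\tau_k)$ are the jump times of $X$.
* Under $\mathsf H_t$, the life has a distinguished hit, numbered $K$, at time $t$:
$$E_{\mathsf H_t}F(s,\tau,K)=a\sum_{k\ge1}E\big[e^{-\lambda\tau_k}F(t-\tau_k,\tau,k)\big].$$

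Build a marked bipartite tree $\mathcal I$ outwards from a root vertex, making all choices independently.

1. The root has a life of law $\mathsf B_{-\mathcal E}$.
2. Each vertex is adjacent to one step at its birth time and one step at each of its hit times before $0$. Except at the root, one of these is the step from which the vertex was reached.
3. A new step corresponding to a birth is a vertex step, entered through port $0$.
4. A new step corresponding to a hit is entered through a slot. Each of the $m$ slots of a vertex step has probability $p/q$. Each of the two slots of an edge step has probability $(1-p)/q$.
5. Each remaining port of a step at time $t$ receives a new vertex. Its life has law $\mathsf B_t$ for port $0$ and $\mathsf H_t$ for a slot.

Replacing each step by the edges it creates gives the locally finite tree $\mathcal T$.

*Proof of Theorem 1.* We prove more. For odd $R$, the marked $R$-balls of $I_n$ around independent uniform vertices $U_1,U_2$ converge jointly in law to two independent copies of the $R$-ball of $\mathcal I$. By the second moment method, the empirical law of marked balls then converges in probability.

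*Tightness.* Fix $L$ and $\delta>0$. Choose $\varepsilon_n\to0$ so that the event
$$\mathcal G=\big\{|S_{j-1}/(q\lambda j)-1|\le\varepsilon_n\text{ for }\delta n\le j\le n\big\}$$
holds whp. Call a vertex *regular* if it is born after step $\delta n$ and has degree at most $L$ in $G_n$. At most $(\delta+C/L)n+O(1)$ vertices are irregular.

Consider cycles of length $2k$ in $I_n$ whose vertices are regular and which use port $0$ exactly $h$ times. There are $O(n^{2k-h})$ possible such cycles. Each prescribes the targets of $2k-h$ slots, at a cost $O(1/n)$ per slot on $\mathcal G$. Their expected number on $\mathcal G$ is thus $O(1)$.

Apply (3) repeatedly to the neighbourhoods of the irregular vertices, of the short cycles, and of $U_1$. If $L$ is large and $\delta$ small, then with probability arbitrarily close to one the two balls are disjoint trees with only regular vertices.

*Density.* The *shape* of such a tree records kinds, ports and the time order of the steps at each vertex. There are finitely many shapes, and they have no nontrivial rooted automorphisms. Fix two shapes, and compatible distinct numbers $j_e\in[\delta n,n]$ for their steps. For a vertex $v$ with birth time $s$ and $k$ hits, put
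$$\phi_v=w_1\cdots w_k\exp\Big(-\int_s^0w(d_v(t))\,dt\Big),$$
where $d_v(t)$ is its prescribed degree at time $t$. This is the density of its hit times up to time $0$ under $\mathsf B_s$.

Every unlisted step $j$ must avoid the listed vertices. If those already born have total weight $W_j=O(1)$, then on $\mathcal G$ this has conditional probability $\exp(-(1+o(1))W_j/(\lambda j))$. Multiplying conditional probabilities, the probability that the configuration and $\mathcal G$ both occur is at most
$$(1+o(1))\prod_ep_e\prod_v\phi_v\prod_{\text{hits}}\frac1{q\lambda j},$$
uniformly in the $j_e$. Choosing each root contributes $(1+o(1))/(pn)$. Replacing sums over step numbers by integrals over times contributes $\lambda j_e$ for each step. Group the factors as follows.

* A root together with its birth step at time $s$ gives $\lambda e^{\lambda s}\phi_v$.
* A step entered through a slot, together with that hit, gives $p_e/q$.
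* A vertex reached through port $0$ gives $\phi_v$.
* A vertex reached through a slot at time $t$, together with that hit and its birth step at time $s$, gives $ae^{-\lambda(t-s)}\phi_v$.

These are exactly the densities defining $\mathcal I$. Together with tightness, this shows that for every bounded continuous $F\ge0$ of the two balls, $\limsup EF$ is at most the expectation under the claimed limit. Applying this also to $\sup F-F$ proves convergence. $\square$

## 4. Percolation on the limit tree

From now on $(m,p)\ne(1,1)$, so all entries of $M(0)$ are positive.

### 4.1 A two-type branching random walk

Orient the edges of $\mathcal T$ away from the root. Regard an edge as a particle $(t,\iota)$, where $t$ is the time of its step. Its type is $\iota=1$ if its head is a target of that step, and $\iota=2$ if its head is created by that step. By construction, particles reproduce independently as follows.

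* A particle $(t,1)$ samples a life from $\mathsf H_t$. It has $m$ children of type 1 at the birth time, and one child at each undistinguished hit.
* A particle $(t,2)$ samples a life from $\mathsf B_t$. It has $m-1$ children of type 1 at time $t$, and one child at each hit.

A child at a hit has type 2 with probability $\alpha$ and type 1 with probability $\beta$. Particles at positive times are killed. The root has $m$ edges $(-\mathcal E,1)$ and one edge for each of its hits before time $0$.

Let $\mathcal Mf(t,\iota)$ be the expected sum of $f$ over the children of $(t,\iota)$, before killing. The definitions of $\mathsf B_t$ and $\mathsf H_t$ give
$$f(t,\iota)=e^{-(\lambda/2+z)t}v_\iota\quad\Longrightarrow\quad \mathcal Mf(t,\iota)=e^{-(\lambda/2+z)t}(M(z)v)_\iota, \tag{6}$$
whenever the sums converge absolutely. For example, under $\mathsf H_t$ the children at the birth time contribute $maE\sum_ke^{-\lambda\tau_k+(\lambda/2+z)\tau_k}=\alpha A(-z)$, and those at the other hits contribute $aB(z)$.

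**Extinction for $b\le1/\nu$.** We may assume $\nu<\infty$. Take $z=0$ and a positive Perron vector $v$ in (6). Sum $f$ over the edges of generation $\ell$ whose tails are in the open cluster of the root. This is a nonnegative supermartingale in $\ell$, so it is almost surely bounded. As $f\ge\min_\iota v_\iota$ for $t\le0$, the number of such edges is also bounded in $\ell$. Any $k$ of them are all closed with probability $(1-b)^k>0$. By Lévy's zero–one law, $\theta(b)=0$.

### 4.2 Survival

Call hit $k$ of a life *$L$-good* if
$$k\le L,\qquad\tau_k\le\log L,\qquad\min(\tau_k-\tau_{k-1},\,\tau_{k+1}-\tau_k)>1/L .$$
In the *truncated process*, we delete children at hits that are not good, and all children of a type 1 particle whose distinguished hit is not good. A particle now has at most $L+m$ children, displaced by at most $\log L$.

The mean operator $\mathcal M_L$ of this process satisfies (6) with a matrix $M_L(z)$. This matrix is given by (1), with the sums defining $A(z)$ and $B(z)$ restricted to good hits. By monotone convergence, the Perron root of $M_L(0)$ increases to $\nu$, also when $\nu=\infty$.

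From (1),
$$\operatorname{tr}M(z)=\alpha\big(A(z)+A(-z)\big)+a\beta B(z),\qquad \det M(z)=\alpha^2A(z)A(-z)-a\alpha(m-1)B(z). \tag{7}$$
Since $B(z)$ is even, both expressions are even in $z$ and real for imaginary $z$. The same holds for $M_L$. Thus, for small real $\omega$, the simple eigenvalue of $M_L(\mathrm i\omega)$ near the Perron root is real.

Given $\omega,T>0$ and a vector $v=(1,v_2)$, define
$$\psi_\iota(t)=\omega(t+T/2)-\arg v_\iota,\qquad g(t,\iota)=e^{-\lambda t/2}|v_\iota|\cos\psi_\iota(t). \tag{8}$$

**Lemma 6.** Suppose $M_L(\mathrm i\omega)v=rv$ with $r>0$, and $\omega\log L+|\arg v_2|\le\pi$. Put $T=(\pi+2|\arg v_2|)/\omega$ and $f=g\,1\{|\psi|\le\pi/2\}$. Then $f$ is bounded, nonnegative and supported on times in $[-T,0]$, and $\mathcal M_Lf\ge rf$. If $br>1$, then
$$\theta(b)\ge\frac{b\,(1-1/(br))}{(L+m)\sup f}\,Ef(-\mathcal E,1)>0. \tag{9}$$

*Proof.* Taking real parts in (6) gives $\mathcal M_Lg=rg$. If $f(t,\iota)>0$, every child of $(t,\iota)$ has $|\psi|\le3\pi/2$, and there $f\ge g$. Hence $\mathcal M_Lf\ge rf$.

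Let $u$ be the multiple of $f$ with $\sup u=(1-1/(br))/(L+m)$. Put $\Psi u=E[1-\prod(1-bu)]$, where the product runs over the unkilled children in the truncated process. The corresponding sum $\Sigma=b\sum u$ is at most $1-1/(br)$. Therefore
$$\Psi u\ge E[\Sigma-\Sigma^2]\ge\frac{E\Sigma}{br}=\frac{\mathcal M_Lu}r\ge u .$$
Since $\Psi$ is monotone, the survival probability $\lim_\ell\Psi^\ell1$ is at least $u$. Applying this to one root edge $(-\mathcal E,1)$ gives (9). $\square$

Taking $L$ large and then $\omega$ small, we can satisfy the hypotheses with $r$ above any given number less than $\nu$. Hence **$\theta(b)>0$ if and only if $b>1/\nu$.**

### 4.3 Proof of Theorem 3

Choose $\gamma'\in(\gamma,\lambda/2)$. By (2), $\sum_ke^{-s\tau_k}\in L^2$ for $s>\gamma'$. So $M(z)$ is analytic in a strip around the imaginary axis, and $\nu(z)$ is even by (7).

The function $A(\mathrm i\omega)/A$ is the characteristic function of a nondegenerate law. Thus $|A(\pm\mathrm i\omega)|\le A(1-c\omega^2)$ for small $\omega$. Also $|B(\mathrm i\omega)|\le B$. Entrywise comparison gives $\nu(\mathrm i\omega)\le\nu-c'\omega^2$, so $\sigma>0$.

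For $\kappa>0$, the indicator that hit $k$ is not good is at most
$$L^{-\kappa}\big(k^\kappa+e^{\kappa\tau_k}+(\tau_k-\tau_{k-1})^{-\kappa}+(\tau_{k+1}-\tau_k)^{-\kappa}\big).$$
For small $\kappa$, the last two terms in the bracket have $L^4$ norm $O(k^\kappa)$. By (2) and Hölder's inequality, the sum of $e^{-\lambda\tau_k/2}$ over hits that are not good then has $L^2$ norm $O(L^{-\kappa})$. Consequently
$$\sup_{\omega\in\mathbb R}\|M_L(\mathrm i\omega)-M(\mathrm i\omega)\|=O(L^{-\kappa}). \tag{10}$$
We take $\kappa$ small enough that $M(\pm\kappa)$ is also finite.

Let $b=(1+\varepsilon)/\nu$ and $\omega_0=\sqrt{2\varepsilon}/\sigma$. Fix a small $\eta>0$. Constants below may depend on $\eta$ but not on $\varepsilon$.

*Lower bound.* Take $\omega=(1-\eta)\omega_0$ and $L=\lceil\varepsilon^{-2/\kappa}\rceil$. By (10), the real eigenvalue $r$ of $M_L(\mathrm i\omega)$ near $\nu$ is $\nu(\mathrm i\omega)+O(\varepsilon^2)$. Hence $br\ge1+\eta\varepsilon$ for small $\varepsilon$. The eigenvector tends to the positive Perron vector, so Lemma 6 applies with $T\sim\pi/\omega$.

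We have $\sup f\le Ce^{\lambda T/2}$. Since $\cos\psi_1\ge c$ on $[-2\eta T,-\eta T]$, we also have $Ef(-\mathcal E,1)\ge ce^{-\lambda\eta T}$. So (9) gives
$$\log\theta(b)\ge-(1+2\eta)\lambda T/2-O(\log(1/\varepsilon)).$$

*Upper bound.* Now take $\omega=(1+\eta)\omega_0$, so that $b\nu(\mathrm i\omega)\le1-\eta\varepsilon$. Define $g$ by (8), using the eigenvector of $M(\mathrm i\omega)$ and $T=(1-\eta)\pi/\omega$. Put $\Delta=\varepsilon^{-1/4}$. On $J=[-T-\Delta,\Delta]$ we have $g\ge c_1e^{-\lambda t/2}$ for some $c_1>0$. Let
$$f=c_1e^{-\lambda t/2}\ \ (t<-T),\qquad f=g\ \ (-T\le t\le0),\qquad f=0\ \ (t>0).$$
Then $f\le g$ on $J$, and $f\le g+Ce^{-\lambda t/2}$ elsewhere. Since $M(\pm\kappa)$ is finite, for $t\in[-T,0]$ and small $\varepsilon$ we get
$$b\mathcal Mf\le(1-\eta\varepsilon)g+Ce^{-\kappa\Delta}e^{-\lambda t/2}\le(1-\eta\varepsilon/2)f .$$

Start from a particle $(t,\iota)$, and freeze its open descendants when they first fall below $-T$. By the last display, the unfrozen descendants die out, and the expected sum of $f$ over frozen ones is at most $f(t,\iota)$. Each frozen particle has $f\ge c_1e^{\lambda T/2}$. So the survival probability is at most $Ce^{-\lambda(t+T)/2}$, a bound that is trivial for $t<-T$. Summing over the root edges gives
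$$\theta(b)\le C(m+A)\,E[e^{\lambda\mathcal E/2}]\,e^{-\lambda T/2}=O(e^{-\lambda T/2}).$$

Letting $\eta\downarrow0$ in both bounds yields $\log\theta(b)\sim-\lambda\pi/(2\omega_0)$. $\square$

## 5. The giant component

**Lemma 7 (sprinkling).** Fix $b>0$ and $\eta\in(0,1)$, and let $n'=\lfloor(1-\eta)n\rfloor$. There is $K$ with the following property. Let $\mathcal P$ be a family of disjoint vertex sets of $G_{n'}$, each of size at least $K$, determined by the percolated history up to step $n'$. Then whp any two unions $W_1,W_2$ of members of $\mathcal P$ with $|W_1|,|W_2|\ge\eta n$ are joined in $G_n$ by an open path of length at most 2.

*Proof.* Up to step $n$, the total degree and total weight are deterministically at most $Cn$. At each step, half the vertices of $W_i$ thus have degree at most $2C/\eta$, so $W_i$ has weight at least $cn$.

With fixed positive probability a step has at least two slots. Hence each step after $n'$ creates the required path with conditional probability at least $c'=c'(\eta,b)>0$. A given pair $W_1,W_2$ fails with probability at most $e^{-c'\eta n}$. There are at most $4^{2n/K}$ pairs, so any large $K$ works. $\square$

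*Proof of Theorem 2.* The criterion for $\theta(b)>0$ was proved in Section 4. Let $\theta_K$ be the probability that the open cluster of the root of $\mathcal T$ has at least $K$ vertices, so $\theta_K\downarrow\theta(b)$. By the two-root convergence of Section 3, the proportion of vertices of $G_n$ in open components of size at least $K$ tends in probability to $\theta_K$. So the two largest components together contain a proportion at most $\theta(b)+o_P(1)$.

Conversely, for $b>0$ apply Lemma 7 to the open components of $G_{n'}$ of size at least $K$. They cover $(\theta_K+o_P(1))pn'$ vertices. Group them according to the open component of $G_n$ containing them. If every group missed more than $3\eta n$ of the covered vertices, the groups could be split into two classes of at least $\eta n$ vertices each. This contradicts the lemma. So whp some component has at least $\theta(b)pn-5\eta n$ vertices. Let $\eta\downarrow0$. $\square$

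**Corollary 8.** For every $\eta\in(0,1)$ there is $R$ such that whp the following holds for all vertex sets $W$ of $G_n$ with $|W|\ge3\eta n$: all but $3\eta n$ vertices lie within distance $R$ of $W$.

*Proof.* Take $K$ from Lemma 7 with $b=1$. The graph $G_{n'}$ has boundedly many components. Discard those with fewer than $K$ vertices. In the rest, choose a maximal set of centres at mutual distances greater than $2K$, and assign each vertex to a nearest centre. The resulting cells have size at least $K$ and diameter at most $4K$ in $G_{n'}$. Apply Lemma 7 to them.

The union $W_1$ of the cells meeting $W$ has at least $\eta n$ vertices. So the cells at distance more than 2 from $W_1$ in $G_n$ contain fewer than $\eta n$ vertices. At most $\eta n+O(1)$ vertices lie in no cell. Take $R=8K+2$. $\square$

## 6. Distances: the upper bound

This section uses only (H). Fix $1<r_0<\nu$. Choose $L,T,f$ and $r>r_0$ as in Lemma 6. Partition $[-T,0]$ into finitely many intervals of length less than $1/L$, and group the steps with times in $[-T,0]$ into *blocks* accordingly.

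Call a slot in block $h$ *clean, of colour $(h,k)$*, if its target existed before the block, had degree $k<m+L$ when the block began, and is hit exactly once in the block. A *history* lists the kinds and targets of steps $1,\dots,n$.

**Lemma 9 (symmetry).** Permuting the targets among the clean slots of one colour preserves the probability of a history. It also preserves the set of clean slots, their colours, and the set of colours of the clean hits of each vertex.

*Proof.* Let the colour be $(h,k)$. Each vertex involved has degree $k$ until its only hit in block $h$, and degree $k+1$ for the rest of the block. The permutation changes only the order in which these vertices are hit.

All degrees at block boundaries are therefore unchanged, as is the multiset of degrees after every step. So each $S_j$ is unchanged, and so is the degree of the target of each slot. The probability of a history depends only on these numbers and the kinds of the steps. The other assertions follow from the definition of a clean slot. $\square$

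Condition on the orbit of the history under these permutations. For each colour, the slots of that colour are then matched to the vertices having a hit of that colour by a uniform bijection. The bijections for different colours are independent.

This is a finite-type configuration model. Its nodes are the vertices and the edge steps. A vertex has an in-stub for each clean hit and an out-stub for each clean slot of its birth step. An edge step has an out-stub for each of its clean slots. The *class* of a node records whether it is a vertex, and the colours and directions of its stubs.

There are finitely many classes. By Section 3, the number of nodes in each class, divided by $n$, converges in probability to a constant. Here edge steps without stubs are ignored, and the others are counted from their targets.

Let $H_n$ be the subgraph of $G_n$ consisting of the edges, created by steps, all of whose slots are clean. (An edge uses one slot in a vertex step and two in an edge step.) Explore $H_n$ breadth first from a uniform vertex, revealing the matchings as needed. To any fixed depth, the exploration converges to a finite-type Galton–Watson process $(\mathcal Z_\ell)$ with bounded offspring, where $\ell$ is the distance in $H_n$. By Section 3, this process has the law of the clean component of the root of $\mathcal T$.

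**Growth of $\mathcal Z$.** An $L$-good hit at a time in $[-T,0]$ is clean. Start the truncated process from one root edge, and keep only lines of descent that stay in $[-T,0]$. By Lemma 6, the expected sum of $f$ over generation $\ell+1$ is at least $r^\ell Ef(-\mathcal E,1)$. All strict ancestors of these particles are clean edges. Since $f$ and the offspring numbers are bounded,
$$E|\mathcal Z_\ell|\ge cr^\ell .$$

Choose $\varepsilon'>0$ with $(1-\varepsilon')^2r>r_0$. Thin $\mathcal Z$ by deleting each node, with its descendants, independently with probability $\varepsilon'$. A line of descent uses at most two nodes per generation. So the thinned process has a reachable irreducible set of types with Perron root greater than $r_0$.

The Kesten–Stigum theorem [KS] implies that an irreducible supercritical finite-type process with bounded offspring grows at the rate of its Perron root with positive probability. Hence there is $c_0>0$ such that, for all large $\ell$, the first $\ell$ generations of the thinned process contain at least $r_0^\ell$ vertices with probability at least $c_0$.

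**Coupling.** Suppose at most $C\varepsilon n$ nodes have been visited, with $\varepsilon$ small. Consider a class of positive limiting frequency. The conditional probability that the next stub is matched to an unvisited node of this class is at least $1-\varepsilon'$ times its limiting value. The same holds for the choice of a new uniform starting vertex. By discarding nodes, we can therefore make the exploration follow the thinned process until $\varepsilon n$ vertices have been retained.

Put $\ell=\lceil\log_{r_0}n\rceil$ and fix an integer $k$. Let $W$ be the set of vertices whose $\ell$-ball in $G_n$ has at least $\varepsilon n/k$ vertices, and let $F$ be the proportion of vertices in $W$. Explore from $k$ independent uniform vertices in turn, stopping each exploration at depth $\ell$ or at $\varepsilon n/k$ retained vertices. Each reaches that size with conditional probability at least $c_0$. Hence $E(1-F)^k\le(1-c_0)^k+o(1)$, and
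$$P(F<c_0/2)\le\Big(\frac{1-c_0}{1-c_0/2}\Big)^k+o(1).$$

Apply Corollary 8 with $\eta$ much smaller than $c_0p$ and $\varepsilon/k$. If $F\ge c_0/2$, then with probability $1-O(\eta)$ the vertex $U_1$ is within distance $R$ of some $u\in W$. By the same corollary, with probability $1-O(\eta)$ the vertex $U_2$ is within distance $R$ of the $\ell$-ball around $u$. In that case $\operatorname{dist}(U_1,U_2)\le\ell+2R$.

Letting $\eta\downarrow0$, $k\to\infty$ and $r_0\uparrow\nu$ proves the upper bound in Theorem 4. This completes the case $\nu=\infty$.

## 7. Distances: the lower bound

Assume $\gamma<\lambda/2$. We bound the probability of a path by a product over its vertices, using a supermartingale.

### 7.1 Supersolutions

Let $Qf(k)=w(k)(f(k+1)-f(k))$ be the generator of the birth process, and let $P_u$ be its semigroup. Choose $\gamma'>\gamma$, $\kappa>0$ and $\mu$ with $(1+\kappa)\gamma'<\mu<\lambda/2$. For large $k_0$ we have $w(k)\le\gamma'(k+k_0)$ for all $k$, and $Y(k)=(k+k_0)^{1+\kappa}$ satisfies
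$$QY\le\mu Y,\qquad Q(Y^2)\le2\mu Y^2 .$$
For an integer $L$ put
$$w^L(k)=w(k)1_{k\le L},\qquad\delta=\sup_{k>L}\frac{w(k)}{Y(k)},\qquad C_0=\sup_k\frac{w(k)Y(k+1)}{Y(k)^2}.$$
Then $\delta>0$, and $\delta\to0$ as $L\to\infty$. For $u,u'\ge0$ define
$$F_1(u;k)=e^{\delta u}\big[P_uw^L(k)+\delta e^{\mu u}Y(k)\big],$$
$$F_2(u,u';k)=e^{\delta(u+u')}\Big[P_u\big(w(\cdot)\,(P_{u'}w^L)(\cdot+1)\big)(k)+C_0\delta e^{\mu(2u+u')}Y(k)^2\Big].$$
For $F\in\{F_1,F_2\}$ the following hold, with constants depending on $L$.

* **(a)** $\partial_uF\ge QF+\delta F$.
* **(b)** $F_1(0;k)\ge w(k)$ and $F_2(0,u';k)\ge w(k)F_1(u';k+1)$.
* **(c)** Increasing $k$ by one multiplies $F$ by $1+O(1/k)$. The first two derivatives of $\log F$ in the time variables are bounded.

Properties (a) and (b) follow from the definitions and the backward equation. For (c), note that the first term in each bracket vanishes for $k>L$ and is bounded together with its time derivatives, while the second term is bounded away from zero.

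Put
$$\tilde A=\int_0^\infty e^{-\lambda u/2}F_1(u;m)\,du,\qquad\tilde B=2\int_0^\infty\!\!\int_0^\infty e^{-\lambda u-\lambda u'/2}F_2(u,u';m)\,du\,du' .$$
As $L\to\infty$, $F_1(\cdot\,;m)$ tends to the intensity of the points $\tau_k$. Likewise $F_2(\cdot,\cdot\,;m)$ tends to the intensity of the pairs $(\tau_k,\tau_l-\tau_k)$ with $k<l$. They are bounded by $Ce^{(\mu+\delta)u}$ and $Ce^{(2\mu+\delta)u+(\mu+\delta)u'}$, with $C$ independent of $L$. By dominated convergence, $\tilde A\to A$ and $\tilde B\to B$.

Fix $r>\nu$. Let $\tilde M$ be $M(0)$ with $A,B$ replaced by $\tilde A,\tilde B$. Fix $L$ so that the Perron root of $\tilde M$ is less than $r$, and let $\tilde v$ be a positive Perron vector.

### 7.2 The probability of a path

Fix a small $\eta>0$ and put $N=\lfloor n^\eta\rfloor$. Call the vertices of $G_N$ *old* and the others *new*. Let $\mathcal G$ now be the event that, for all $N\le j\le n$:

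1. $|S_j/(q\lambda j)-1|\le\varepsilon_n$;
2. any $\log^2n$ vertices have total degree at most $\varepsilon_nj$ in $G_j$;
3. the old vertices have total weight at most $N\sqrt j$ in $G_j$.

If $\varepsilon_n\to0$ slowly enough, conditions 1 and 2 hold whp by Proposition 5. For condition 3, let $D_j=\sum_{v\text{ old}}(d_v+k_0)$, computed in $G_j$. While condition 1 holds, the drift of $D_j$ is at most $(\gamma'/\lambda+o(1))D_j/j$. Since $\gamma'/\lambda<1/2$, the stopped process $D_j/\sqrt j$ is a supermartingale. It starts at $O(\sqrt N)$, and the old vertices have weight at most $\gamma'D_j$. The maximal inequality shows that $\mathcal G$ holds whp.

A *prescription* consists of:

* $k\le\log^2n$ new vertices, named by their birth steps;
* for each of them, at most two slots, in distinct later steps, that must hit it;
* the kinds of all the steps mentioned, birth steps being vertex steps.

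For a listed vertex $v$ born at step $i$, put
$$K_v=1,\qquad K_v=F_1(t_j-t_i;m),\qquad\text{or}\qquad K_v=F_2(t_j-t_i,\,t_{j'}-t_j;m),$$
according as it has no prescribed hit, one in step $j$, or two in steps $j<j'$.

**Lemma 10.** Uniformly over prescriptions, the probability that the prescription and $\mathcal G$ both hold is at most
$$(1+o(1))^{k+1}\prod_{\text{mentioned steps }e}p_e\ \prod_{\text{prescribed slots}}\frac1{q\lambda j}\ \prod_vK_v ,$$
where $j$ is the step containing the slot. If one further slot of a mentioned step $j$ is required to hit an old vertex, the bound is multiplied by $CNj^{-1/2}$.

*Proof.* After step $h$, give a vertex with two prescribed hits the *value*
$$\begin{cases}K_v&h<i,\\ F_2(t_j-t_h,\,t_{j'}-t_j;d_v)&i\le h<j,\\ F_1(t_{j'}-t_h;d_v)&j\le h<j',\\ 1&h\ge j'.\end{cases}$$
Define values analogously when there are fewer prescribed hits. Call a listed vertex *active* if it has been born and has a prescribed hit still to come. Let $\Pi_h$ be the product of all values, so that $\Pi_N=\prod_vK_v$ and $\Pi_n=1$.

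Condition on the history before step $h$, and assume that the prescription and conditions 1–3 have held so far. Put $x_v=w(d_v)/S_{h-1}\le Cd_v/h$. All sums below run over active vertices. Condition 2 gives $\sum x_v=o(1)$.

*Suppose step $h$ is not mentioned.* First update the time arguments. By (c), this multiplies the product by
$$\exp\Big(-\frac1{\lambda h}\sum_v\big(\partial_uF_v/F_v+o(1)\big)\Big),$$
where $F_v$ is the function giving the value of $v$, taken at the updated time.

Next update the degrees. Put $R_v=F_v(d_v+1)/F_v(d_v)$. If at most one slot hits an active vertex, the product is multiplied by exactly $1+\sum_{\text{hits}}(R_v-1)$. Otherwise, by (c), this expression is in error by $O(\sum_{\text{hits}}1/d_v)$. The expected multiplier is therefore
$$1+q\sum_vx_v(R_v-1)+O\Big(\sum_vx_v\cdot\sum_v\frac{x_v}{d_v}\Big)=1+\frac1{\lambda h}\sum_v\big(QF_v/F_v+o(1)\big).$$
Here we used that $QF/F$ is bounded, by (c). Combining the two updates and using (a), the conditional mean of $\Pi_h$ is at most $\Pi_{h-1}$ for large $n$.

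*Suppose step $h$ is mentioned.* It has the required kind with probability $p_e$. A slot prescribed for $v$ hits it with probability $(1+o(1))w(d_v)/(q\lambda h)$. By (b) and (c), $w(d_v)$ times the new value of $v$ at degree $d_v+1$ is at most $1+O(1/h)$ times its old value. The other time updates and the unprescribed slots contribute an expected factor $1+O(k/h)$, again by (c). A slot required to hit an old vertex does so with probability at most $CNh^{-1/2}$, by condition 3.

There are $O(k)$ mentioned steps, and $k^2/N\to0$. Multiplying these conditional bounds proves the lemma. $\square$

### 7.3 Counting paths

A self-avoiding path of new vertices, with its slots specified, gives a prescription. Give its oriented edges types as in Section 4.1. We sum the bound of Lemma 10 one edge at a time.

Consider an edge made in step $j$, with head $v$. Charge to $v$ the factor $K_v$, the factors for its prescribed hits, and $p_e$ for each step first met at $v$. The continuations then have the following weights.

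* **Type 2, leaving through another slot of step $j$.** The weight is $m-1$, and the next edge has type 1.
* **Type 2, leaving through a hit in step $j'$.** The weight is $F_1(t_{j'}-t_j;m)/(\lambda j')$.
* **Type 1, with $v$ born at step $i$.** There is a common factor
$$\frac p{q\lambda j}=\frac{ae^{-\lambda(t_j-t_i)}}{\lambda i}.$$
Leaving through step $i$ multiplies it by $mF_1(t_j-t_i;m)$, and the next edge has type 1. Leaving through a hit in step $j'\ne j$ multiplies it by $F_2(t_{j\wedge j'}-t_i,|t_{j'}-t_j|;m)/(\lambda j')$.

Whenever the path leaves through a hit, the weight splits between the two types of the next edge. Type 2 receives the fraction $pm/q=\alpha$, and type 1 receives $2(1-p)/q=\beta$.

Apply these transitions to the function $(j,\iota)\mapsto j^{-1/2}\tilde v_\iota$. The resulting sums are Riemann sums for $\tilde A$ and $\tilde B$, with mesh $O(1/N)$. By (c) the logarithms of the integrands are Lipschitz, so each sum is at most $1+o(1)$ times its integral. The result is at most
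$$(1+o(1))\,j^{-1/2}(\tilde M\tilde v)_\iota .$$
For large $n$ this is at most $rj^{-1/2}\tilde v_\iota$, even after including the factor $1+o(1)$ per vertex from Lemma 10.

It remains to treat the two ends of the path. Summing over the first vertex and first edge, weighted by $j^{-1/2}$, gives $O(\sum_{i\le n}i^{-1/2})=O(\sqrt n)$. A new last vertex contributes $O(1)=O(\sqrt n\,j^{-1/2})$. An old last vertex contributes $O(Nj^{-1/2})$. So for $\ell=O(\log n)$, the expected numbers on $\mathcal G$ of self-avoiding paths of length at most $\ell$ are:

* $O(nr^\ell)$ for paths with only new vertices;
* $O(N\sqrt n\,r^\ell)$ for paths whose last vertex is the only old one.

Take $\ell=\lfloor(\tfrac12-2\eta)\log_rn\rfloor$. If $\operatorname{dist}(U_1,U_2)\le2\ell$, then either $U_1$ and $U_2$ are joined by a path of new vertices of length at most $2\ell$, or one of them is within distance $\ell$ of an old vertex. Since $G_n$ has at least $pn/2$ vertices whp, this has probability at most
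$$O(r^{2\ell}/n)+O(Nr^\ell/\sqrt n)+o(1)=o(1).$$
Letting $\eta\downarrow0$ and $r\downarrow\nu$ completes the proof of Theorem 4. $\square$
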